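# A cubic formula for the Brieskorn sphere inside the Gromoll–Meyer sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durán and Püttmann proved that the Gromoll–Meyer sphere is the geodesic join of a circle and a minimal 5-sphere, and that this 5-sphere is equivariantly diffeomorphic to the Brieskorn sphere $W^5_3$. We give a short, self-contained proof. If the two columns of a matrix in $\mathrm{Sp}(2)$ are read as complexified quaternions $u,v$, the diffeomorphism is $(u,v)\mapsto(\bar vv,\ \bar vuv)$. The Brieskorn equation then follows from the multiplicativity of the quaternion norm. No theory of cohomogeneity one manifolds is needed.

## 1. Introduction

### The theorem

Let $S^3\subset\mathbb H$ be the group of unit quaternions. The Gromoll–Meyer sphere $\Sigma^7$ [GM] is the quotient of $\mathrm{Sp}(2)$ by the free $S^3$-action

$$
q\star B=\begin{pmatrix}qa\bar q&qc\\ qb\bar q&qd\end{pmatrix},
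\qquad B=\begin{pmatrix}a&c\\ b&d\end{pmatrix}.
$$

Write $[B]$ for the class of $B$. For $\mu,\nu>0$, give $\mathrm{Sp}(2)$ the left-invariant metric

$$
\|X\|^2=\mu|\alpha|^2+|\beta|^2+\nu|\delta|^2,
\qquad X=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\delta\end{pmatrix}\in\mathfrak{sp}(2).
\tag{1}
$$

This metric is also right-invariant under diagonal matrices. So $\star$ is isometric, and $\Sigma^7$ inherits a metric $g_{\mu,\nu}$ by Riemannian submersion.

The isometric action $(A,q)\cdot B=AB\operatorname{diag}(1,\bar q)$ of $\mathrm O(2)\times S^3$ commutes with $\star$. It induces an isometric action of $G=\mathrm O(2)\times\mathrm{SO}(3)$ on $\Sigma^7$. We identify $S^3/\{\pm1\}$ with $\mathrm{SO}(3)$ through conjugation on $\operatorname{Im}\mathbb H=\mathbb R^3$.

Let $p:\mathrm{Sp}(2)\to S^7\subset\mathbb H^2$ be the first-column map, and put

$$
S^1=S^7\cap\mathbb R^2,\qquad S^5=S^7\cap(\operatorname{Im}\mathbb H)^2,\qquad E=p^{-1}(S^5).
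$$

The sets $p^{-1}(S^1)$ and $E$ are invariant under both actions. Their images in $\Sigma^7$ are denoted by $\Sigma^1$ and $\Sigma^5$.

The Brieskorn sphere $W^5_3$ is the intersection of the unit sphere with

$$
V=\{(w,z)\in\mathbb C\times\mathbb C^3:\ w^3+z_1^2+z_2^2+z_3^2=0\}.
$$

We write $\iota$ for the complex unit, reserving $i,j,k$ for quaternions. The group $G$ acts on $V$ as follows. Rotation by $\theta$ sends $(w,z)$ to $(e^{2\iota\theta}w,e^{3\iota\theta}z)$, the reflection $\operatorname{diag}(1,-1)$ acts by complex conjugation, and $\mathrm{SO}(3)$ acts linearly on $z$.

**Theorem** (Durán–Püttmann [DP, Theorem 1.1]).

1. *$\Sigma^5$ is $G$-equivariantly diffeomorphic to $W^5_3$, and is diffeomorphic to $S^5$.*
2. *For every $g_{\mu,\nu}$, the submanifold $\Sigma^5$ is minimal and $\Sigma^1$ is a simple closed geodesic.*
3. *There is a $G$-equivariant homeomorphism $J:\Sigma^1*\Sigma^5\to\Sigma^7$ that is the identity on $\Sigma^1$ and $\Sigma^5$. For $\mu=1$ and every $\nu>0$, any $P\in\Sigma^1$ and $Q\in\Sigma^5$ have distance $\pi/2$, and the join line $t\mapsto J(P,Q,t)$, $0\le t\le\pi/2$, is the unique minimizing unit-speed geodesic from $P$ to $Q$.*

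### Previous proofs

The proof in [DP] treats $\Sigma^5$ and $W^5_3$ as cohomogeneity one manifolds. It constructs a normal geodesic in each, computes the principal and the two singular isotropy groups along each, and obtains the diffeomorphism by matching these data. Minimality is deduced from the principal isotropy group, the join structure, and a theorem of Hsiang and Lawson [HL]. The join comes from the wiedersehen geometry developed in [D] and [ADPR].

Durán, Püttmann and Rigas [DPR] extended the join to an infinite family of homotopy spheres. They observed that minimality holds for every $\{\pm I\}\times\mathrm{SO}(3)$-invariant metric. They also identified Brieskorn spheres inside all Milnor spheres, again by computing isotropy groups. He and Rajan [HR] treat a 13-dimensional analogue, and Sperança [S] generalizes the wiedersehen construction. The simplest earlier proofs of the theorem that I know are those of [DP] and [DPR].

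### What is new

The new ingredient is the polynomial map $(\bar vv,\bar vuv)$, together with the identity $z^*z=(v^*v)^3$ for $z=\bar vuv$. Smoothness and equivariance are visible in the formula, and the identity reduces invertibility to linear algebra. This replaces both normal geodesics, all six isotropy groups, and the reconstruction of a manifold from those groups. Singular orbits need no separate treatment.

Minimality then follows from one half-turn at each point, without [HL] and without the join. For the join we keep Durán's key observation [D], that the fibres of $p$ over real vectors are $\star$-orbits, and use it in a direct comparison of lengths.

Besides basic manifold theory, we use three textbook facts.

* The Hopf map $S^7\to S^4$, $(c,d)\mapsto(|c|^2-|d|^2,\,2\bar cd)$, is a submersion with fibres $\{(qc,qd):q\in S^3\}$.
* In a Riemannian submersion of compact manifolds, a path has a unique horizontal lift with a prescribed endpoint. The lift has the same speed and depends smoothly on the data.
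* The components of the fixed set of a group of isometries are totally geodesic.

### Two preliminary observations

Define $f:\Sigma^7\to\mathbb R^2$ by $f[B]=(\operatorname{Re}a,\operatorname{Re}b)$. Zero is a regular value of $\operatorname{Re}:S^7\to\mathbb R^2$, and $p$ is a submersion. So zero is a regular value of $f$, and $\Sigma^5=f^{-1}(0)$ is a smooth 5-manifold.

For $e\in S^1$, let $e^\perp$ be its rotation by $\pi/2$. The fibre $p^{-1}(e)$ consists of the matrices with columns $e$ and $e^\perp q$, where $q\in S^3$. Hence

$$
p^{-1}(e)\ \text{is a single $\star$-orbit, that is, a point }P_e\in\Sigma^1.
\tag{2}
$$

Since $f(P_e)=e$, the smooth map $e\mapsto P_e$ embeds $S^1$ onto $\Sigma^1$.

## 2. The Brieskorn sphere

It is convenient to replace $W^5_3$ by

$$
W=\{(w,z)\in V:\ 3|w|^2+|z|^2=4\}.
$$

The set $V\setminus\{0\}$ is a smooth 6-manifold. Along each curve $t\mapsto(t^2w,t^3z)$, $t>0$, both $|w|^2+|z|^2$ and $3|w|^2+|z|^2$ increase from $0$ to $\infty$ with positive derivative. So $W$ is a smooth 5-manifold, and sliding along these curves is a $G$-equivariant diffeomorphism $W\to W^5_3$.

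### The map

Let $\mathbb H_{\mathbb C}=\mathbb H\oplus\iota\mathbb H$, where $\iota$ is central and $\iota^2=-1$. For $\xi=r+\iota s$ put

$$
\bar\xi=\bar r+\iota\bar s,\qquad \xi^*=\bar r-\iota\bar s,\qquad |\xi|^2=|r|^2+|s|^2.
$$

The two involutions commute, and each reverses products. The norm form

$$
N(\xi)=\bar\xi\xi=\xi\bar\xi=|r|^2-|s|^2+2\iota\langle r,s\rangle\in\mathbb C
$$

takes central values and is therefore multiplicative. We also have

$$
\xi\xi^*=|\xi|^2+\iota(s\bar r-r\bar s),\qquad
\xi^*\xi=|\xi|^2+\iota(\bar rs-\bar sr).
\tag{3}
$$

We identify $\{\xi:\bar\xi=-\xi\}$ with $\mathbb C^3$ using the basis $i,j,k$. On this subspace $N(z)=z_1^2+z_2^2+z_3^2$.

Write a matrix $B\in E$ as the pair $(u,v)$, where $u=a+\iota b$ and $v=c+\iota d$. Then $|u|=|v|=1$ and $\bar u=-u$. Define

$$
\boxed{\ \Phi(u,v)=(w,z)=(\bar vv,\ \bar vuv).\ }
$$

Since $\bar z=-z$, this is a smooth map $E\to\mathbb C\times\mathbb C^3$. Its symmetries can be read off directly.

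| Operation on $B$ | Effect on $(u,v)$ | Effect on $(w,z)$ |
|---|---|---|
| $q\star B$ | $(qu\bar q,\ qv)$ | none |
| $B\operatorname{diag}(1,\bar q)$ | $(u,\ v\bar q)$ | $(w,\ qz\bar q)$ |
| rotation by $\theta$ | $(e^{\iota\theta}u,\ e^{\iota\theta}v)$ | $(e^{2\iota\theta}w,\ e^{3\iota\theta}z)$ |
| $\operatorname{diag}(1,-1)B$ | $\iota\mapsto-\iota$ | $\iota\mapsto-\iota$ |

Thus $\Phi$ descends to a smooth $G$-equivariant map $\varphi:\Sigma^5\to\mathbb C\times\mathbb C^3$.

**Lemma.** *On $E$ we have $N(z)=-w^3$ and $z^*z=(v^*v)^3$.*

*Proof.* The rows of $B$ are orthonormal, so $|a|^2+|c|^2=|b|^2+|d|^2=1$ and $a\bar b+c\bar d=0$. This gives $N(u)=-N(v)=-w$, and hence

$$
N(z)=N(v)^2N(u)=-w^3.
$$

By (3), it also gives $uu^*=1+\iota m$ and $vv^*=1-\iota m$, where $m=b\bar a-a\bar b\in\operatorname{Im}\mathbb H$. The bar therefore interchanges $uu^*$ and $vv^*$. Since $\bar u=-u$, this says

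$$
\bar v^*\bar v=uu^*,\qquad u^*u=vv^*.
$$

Consequently

$$
z^*z=v^*u^*(\bar v^*\bar v)uv=v^*(u^*u)^2v=v^*(vv^*)^2v=(v^*v)^3.\qquad\square
$$

To use the second identity, note that

$$
w=|c|^2-|d|^2+2\iota\operatorname{Re}(\bar cd),\qquad
v^*v=1+\iota h,\quad\text{where } h=2\operatorname{Im}(\bar cd).
$$

So $v\mapsto(w,h)$ is the Hopf map. In particular $|w|\le1$ and $(\iota h)^2=|h|^2=1-|w|^2$. Therefore

$$
(v^*v)^3=4-3|w|^2+\iota\,(4-|w|^2)\,h.
$$

Write $z=x+\iota y$ with $x,y\in\operatorname{Im}\mathbb H$. By (3), $z^*z=|z|^2+\iota(yx-xy)$. The Lemma now yields

$$
|z|^2=4-3|w|^2,\qquad h=\frac{yx-xy}{4-|w|^2}.
\tag{4}
$$

**Proposition.** *The map $\varphi$ is a diffeomorphism from $\Sigma^5$ onto $W$.*

*Proof.* By the Lemma and (4), $\varphi$ takes values in $W$. We draw two further consequences from (4).

**(A)** The Hopf image $(w,h)$ of $v$ is a smooth function of $\Phi(u,v)$.

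**(B)** For a fixed unit vector $v=c+\iota d$, the map $u\mapsto\bar vuv$ is injective on the real vector space

$$
L_v=\{a+\iota b:\ a,b\in\operatorname{Im}\mathbb H,\ \bar ac+\bar bd=0\}.
$$

Indeed, this map is linear. The unit vectors of $L_v$ are exactly the $u$ with $(u,v)\in E$, and for these $|\bar vuv|^2=4-3|w|^2\ge1$.

*$\varphi$ is injective.* Suppose $\Phi(u,v)=\Phi(u',v')$. By (A), $v$ and $v'$ lie in the same Hopf fibre. After applying $\star$ we may assume $v'=v$. Then $u'=u$ by (B).

*$\varphi$ is an immersion.* Let $(\dot u,\dot v)\in T_{(u,v)}E$ lie in the kernel of $d\Phi$. By (A), $\dot v$ is tangent to the Hopf fibre. After subtracting a vector tangent to the $\star$-orbit we may assume $\dot v=0$. Differentiating the equations of $E$ then gives $\dot u\in L_v$. Since $\bar v\dot uv=0$, (B) gives $\dot u=0$. So the kernel of $d\Phi$ is the tangent space of the $\star$-orbit.

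*$\varphi$ is surjective.* Let $(w,z)\in W$. From $|w|^3=|N(z)|\le|z|^2=4-3|w|^2$ we get $|w|\le1$. Write $w=-e^{2\iota\theta}\cos2s$. The unit vector $u=e^{\iota\theta}(j\cos s+\iota k\sin s)$ is the first column of some $B\in E$, and $N(u)=-w$. Thus $\varphi[B]=(w,z')$ for some $z'=x'+\iota y'$.

On $W$, the coordinate $w$ determines both

$$
|z|^2=|x|^2+|y|^2\qquad\text{and}\qquad N(z)=|x|^2-|y|^2+2\iota\langle x,y\rangle.
$$

So the pairs $(x',y')$ and $(x,y)$ in $\mathbb R^3$ have the same Gram matrix, and some $R\in\mathrm O(3)$ carries the first to the second. Composing if necessary with the reflection in a plane containing $x$ and $y$, we may take $R\in\mathrm{SO}(3)$. By equivariance, $(w,z)$ lies in the image of $\varphi$.

A bijective immersion between 5-manifolds is a diffeomorphism. $\square$

### $\Sigma^5$ is a standard sphere

It is classical that $W^5_3$ is diffeomorphic to $S^5$, but a direct argument is short. For $n=(a,b)\in S^5$, let $\sigma(n)$ be the matrix with first column $n$ and second column

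$$
c=(1+a)(1-a)^{-1}b,\qquad d=1+b(1-a)^{-1}b.
$$

This is a rational variant of the geodesic section of [D]; compare [DP, §8]. Its columns are orthogonal:

$$
\bar ac+\bar bd=\bigl(-a(1+a)-(1-a)+|b|^2\bigr)(1-a)^{-1}b=0.
$$

Also $|c|=|b|$ and $|d|=|a|$. The latter follows from orthogonality if $b\ne0$, and is clear if $b=0$. So $\sigma$ is a smooth section of $p:E\to S^5$, and

$$
S^5\times S^3\to E,\qquad (n,r)\mapsto\sigma(n)\operatorname{diag}(1,r)
$$

is a diffeomorphism. Since $\sigma(qn\bar q)=q\sigma(n)\bar q$, the $\star$-action in these coordinates is $q\star(n,r)=(qn\bar q,\,qr)$. Hence $n\mapsto[\sigma(n)]$ is a diffeomorphism $S^5\to\Sigma^5$, with inverse induced by $(n,r)\mapsto\bar rnr$. This completes the proof of part 1. $\square$

## 3. Minimality and the closed geodesic

Fix any $g_{\mu,\nu}$. Let $Q\in\Sigma^5$, and write $\varphi(Q)=(w,x+\iota y)$. Let $R\in\mathrm{SO}(3)$ be the half-turn about an axis perpendicular to $x$ and $y$.

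The isometry $\tau=(-I,R)\in G$ preserves $\Sigma^5$. It acts on $W$ by $(w,z)\mapsto(w,-Rz)$, so it fixes $\varphi(Q)$ and hence $Q$. Moreover $f\circ\tau=-f$, and $df_Q$ is injective on the normal space of $\Sigma^5$. Therefore $d\tau_Q$ is $-1$ on that normal space. The mean curvature vector at $Q$ is normal and is preserved by $d\tau_Q$, so it vanishes. Thus $\Sigma^5$ is minimal.

The elements $(-I,R)$ also appear in the minimality argument of [DP]. Using them pointwise in this way is the principle behind the weakly reflective submanifolds of Ikawa, Sakai and Tasaki [IST].

Next, as in [DP] and [DPR], we show that $\Sigma^1$ is the fixed set of $\mathrm{SO}(3)$. A point $[B]$ is fixed exactly when the $p$-fibre through $B$ is contained in the $\star$-orbit of $B$. By (2), this holds on $\Sigma^1$. Conversely, if it holds, then the fibre and the orbit coincide, because both are embedded 3-spheres. Then $qa\bar q=a$ and $qb\bar q=b$ for all $q\in S^3$, so $a$ and $b$ are real.

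The embedded circle $\Sigma^1$ is therefore totally geodesic. This proves part 2. $\square$

## 4. The join

The existence of the homeomorphism is independent of the metric, so take $\mu=1$ and any $\nu>0$. Call a tangent vector $BX$ of $\mathrm{Sp}(2)$ *$p$-horizontal* if $\delta=0$ in (1). This condition does not involve $\nu$. Since $dp(BX)=B\binom{\alpha}{\beta}$, we have

$$
|dp(BX)|\le\|X\|,\quad\text{with equality exactly when $BX$ is $p$-horizontal.}
\tag{5}
$$

So $p$ is a Riemannian submersion onto the round unit sphere.

**The homeomorphism.** For $e\in S^1$ and $B\in E$, let $\gamma_{e,B}$ be the $p$-horizontal lift, ending at $B$, of the quarter circle

$$
t\mapsto e\cos t+p(B)\sin t,\qquad 0\le t\le\pi/2.
$$

The action $\star$ is isometric and covers conjugation on $S^7$, which fixes $e$. By uniqueness of lifts, $\gamma_{e,\,q\star B}=q\star\gamma_{e,B}$. So

$$
J(P_e,[B],t)=[\gamma_{e,B}(t)]
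$$

is well defined and continuous. It equals $[B]$ at $t=\pi/2$, and by (2) it equals $P_e$ at $t=0$. It therefore defines a map $\Sigma^1*\Sigma^5\to\Sigma^7$ that is the identity on both ends. Uniqueness of lifts also gives $G$-equivariance, since $(A,q)$ acts isometrically and covers the linear map $A$ of $S^7$.

Every point of $S^7\setminus(S^1\cup S^5)$ is an interior point of exactly one quarter circle from $S^1$ to $S^5$. This arc has exactly one $p$-horizontal lift through each matrix above that point. Hence $(e,B,t)\mapsto\gamma_{e,B}(t)$ is a $\star$-equivariant bijection

$$
S^1\times E\times(0,\pi/2)\longrightarrow \mathrm{Sp}(2)\setminus p^{-1}(S^1\cup S^5).
$$

Passing to quotients shows that $J$ is bijective. The join is compact and $\Sigma^7$ is Hausdorff, so $J$ is a homeomorphism.

**Distances.** Consider a unit-speed path of length $\ell$ from $P_e$ to $[B]\in\Sigma^5$. Lift it through the Riemannian submersion $\mathrm{Sp}(2)\to\Sigma^7$ to a unit-speed path $\gamma$ ending at $B$. By (2), $\gamma$ starts in $p^{-1}(e)$. So $p\circ\gamma$ joins the orthogonal unit vectors $e$ and $p(B)$, and by (5) its speed is at most 1. Hence $\ell\ge\pi/2$.

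The join line $t\mapsto[\gamma_{e,B}(t)]$ has speed at most 1 on $[0,\pi/2]$. It is therefore a minimizing unit-speed geodesic, and the distance from $P_e$ to $[B]$ is $\pi/2$.

Finally, if $\ell=\pi/2$, then $p\circ\gamma$ must be the unit-speed quarter circle from $e$ to $p(B)$. Equality holds in (5), so $\gamma$ is $p$-horizontal and $\gamma=\gamma_{e,B}$. This gives uniqueness, and completes the proof of part 3 and of the Theorem. $\square$

## References

Section and theorem numbers for [DP] refer to the arXiv version.

[ADPR] U. Abresch, C. Durán, T. Püttmann, A. Rigas, *Wiedersehen metrics and exotic involutions of Euclidean spheres*, J. Reine Angew. Math. 605 (2007), 1–21.

[D] C. Durán, *Pointed wiedersehen metrics on exotic spheres and diffeomorphisms of $S^6$*, Geom. Dedicata 88 (2001), 199–210.

[DP] C. Durán, T. Püttmann, *A minimal Brieskorn 5-sphere in the Gromoll–Meyer sphere and its applications*, Michigan Math. J. 56 (2008); arXiv:math/0606769.

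[DPR] C. Durán, T. Püttmann, A. Rigas, *An infinite family of Gromoll–Meyer spheres*, Arch. Math. 95 (2010), 269–282; arXiv:math/0610349.

[GM] D. Gromoll, W. Meyer, *An exotic sphere with nonnegative sectional curvature*, Ann. of Math. 100 (1974), 401–406.

[HL] W.-Y. Hsiang, H. B. Lawson, *Minimal submanifolds of low cohomogeneity*, J. Differential Geom. 5 (1971), 1–38.

[HR] C. He, P. Rajan, *Fake 13-projective spaces with cohomogeneity one actions*, arXiv:1601.03723.

[IST] O. Ikawa, T. Sakai, H. Tasaki, *Weakly reflective submanifolds and austere submanifolds*, J. Math. Soc. Japan 61 (2009); arXiv:math/0612384.

[S] L. D. Sperança, *Pulling back the Gromoll–Meyer construction and models of exotic spheres*, Proc. Amer. Math. Soc. 144 (2016), 3181–3196.
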